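# Ideals in the algebras of infinite symmetric groups and partition monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be any infinite set and $K$ any field of characteristic zero. We classify the two-sided ideals of the group algebra $K\mathcal S_X$ of the group of *all* permutations of $X$, and those of the algebra $K\mathcal P_X$ of the partition monoid. The first result extends both the Schreier–Ulam–Baer theorem on normal subgroups and the Formanek–Lawrence theorem on the finitary symmetric group. The second is the linear counterpart of East and Ruškuc's classification of the congruences on $\mathcal P_X$. Both ideal lattices are distributive. Every ideal of $K\mathcal S_X$ is generated by idempotents, and these ideals satisfy the ascending chain condition if and only if $|X|<\aleph_\omega$.

*Keywords*: Infinite symmetric groups; Partition monoids; Group algebras; Diagram algebras; Ideals.

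MSC: 16S34, 20B30, 20M25, 20M20, 16D25.

## 1 Introduction

Diagram algebras are studied largely through their representations, and the first invariant of a representation is its kernel. For a monoid $S$ this word has two meanings. The kernel in $S$ is a congruence, which records the elements that act alike. The kernel in the algebra $KS$ is an ideal, which records all linear relations between the operators. The ideal determines the congruence, but is usually much harder to find. For instance, a simple group has just two congruences, yet it is a delicate matter to decide whether the algebra of an infinite simple group has more than the three obvious ideals [3].

The congruences of the classical infinite monoids are well understood. Schreier and Ulam [18] and Baer [1] found the normal subgroups of the symmetric group $\mathcal S_X$, and Mal'cev [16] found the congruences of the full transformation monoid. Finite diagram monoids were treated in [10]. East and Ruškuc [11] then classified the congruences on the infinite partition monoid $\mathcal P_X$, whose group of units is $\mathcal S_X$. They went on to ideals in categories [12] and to twisted partition monoids [13], the latter motivated by kernels of representations of partition algebras.

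The corresponding linear results concern finite or finitary objects. Formanek and Lawrence [14] described the ideals in the algebra of the group of *finitely supported* permutations in characteristic zero, and proved the ascending chain condition for them. For that group in positive characteristic, see [2, 8, 9]. The structure of finite partition algebras, and of the category they form, was determined by Martin [17] and by Comes and Ostrik [5]; see also [4]. All these algebras are unions of finite-dimensional ones. This is far from true of $K\mathcal S_X$ and $K\mathcal P_X$, which contain the algebra of every countable group. As far as we know, the ideals of neither have been classified before, even for countable $X$.

We classify them for every infinite $X$, in characteristic zero. The paper has two parts.

- Part I contains the classifications, Theorems 3.1 and 3.2. Ideals of $K\mathcal S_X$ correspond to sets of Young diagrams decorated with cardinals, closed under three rules. Ideals of $K\mathcal P_X$ correspond to the down-sets of an explicit poset. The proofs occupy Sections 4–6.
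- Part II draws consequences for the two lattices (Section 7), and compares ideals with congruences (Section 8).

The two algebras behave very differently at the top. The simple quotient group of $\mathcal S_X$ has an infinite chain of ideals in its algebra (Theorem 7.2). In $K\mathcal P_X$, once the partitions of finite rank are factored out, every ideal comes from a congruence (Theorem 8.1).

## 2 Preliminaries

### 2.1 General notation and conventions

We work in ZFC. Throughout, $X$ is an infinite set and $K$ is a field of characteristic zero. Intervals such as $[\aleph_0,|X|]$ consist of cardinals. Maps and morphisms are composed from left to right. Ideals are two-sided, and $\langle a\rangle$ is the ideal generated by $a$.

The *terms* of a linear combination $a=\sum c_ss$ are the $s$ with $c_s\ne0$, and its *augmentation* is $\sum c_s$. For a set $C$ of terms we put $a_C=\sum_{s\in C}c_ss$.

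Part (i) of the next lemma is a variant of [11, Lemma 6.1].

**Lemma 2.1.** *Let $T_1,\dots,T_n$ be sets, and let $\aleph_0\le\kappa_i\le|T_i|$.*

*(i) If the $T_i$ are sets of vertices in a graph with finite degrees, there are disjoint sets $Y_i\subseteq T_i$ of size $\kappa_i$ whose union is independent.*

*(ii) Suppose $T_i\subseteq X$. Let $F\subseteq\mathcal S_X$ be finite, put $y^F=\{y\}\cup\{yg,yg^{-1}:g\in F\}$, and let $|B|<\kappa_i$ for all $i$. There are disjoint sets $Y_i\subseteq T_i$ of size $\kappa_i$ such that the sets $y^F$, for $y\in\bigcup Y_i$, are disjoint from each other and from $B$.*

*(iii) Let $\beta_1,\dots,\beta_n$ be partitions of one set, each with at least $\zeta\ge\aleph_0$ points in non-singleton blocks. One can choose $\zeta$ pairs for each $i$, each inside a block of $\beta_i$, so that all the chosen pairs are disjoint.*

**Proof.** For (i), choose points recursively, following the lexicographic order on the pairs $(\alpha,i)$ with $\alpha<\kappa_i$. At step $(\alpha,i)$ fewer than $\kappa_i$ vertices are excluded. For (ii), discard the $y$ with $y^F\cap B\neq\varnothing$, and join $x$ to $y$ when $x^F$ meets $y^F$.

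Use the same recursion for (iii). If no pair were available for $\beta_i$, then every non-singleton block of $\beta_i$ would have at most one unused point. These blocks would then contain fewer than $\zeta$ points in all. ∎

### 2.2 Symmetric groups

The support $\operatorname{supp}g$ of a permutation is the set of points it moves. The support of $a\in K\mathcal S_X$ is the union of the supports of its terms. For $Y\subseteq X$ we regard $\mathcal S_Y$ as a subgroup of $\mathcal S_X$. For infinite $\xi$, let $\mathcal S_X^{<\xi}=\{g:|\operatorname{supp}g|<\xi\}$.

By the Schreier–Ulam–Baer theorem [1, 18], these groups and the finitary alternating group are the only non-trivial normal subgroups. In particular, if $Y$ is infinite, any permutation of $Y$ moving $|Y|$ points generates $\mathcal S_Y$ as a normal subgroup.

For a Young diagram $\lambda$, let $\lambda^-$ be obtained by deleting its first row. If $|Z|=|\lambda|$, let $S^\lambda$ be the corresponding simple $K\mathcal S_Z$-module and $e_\lambda^Z$ its central idempotent. We use the branching and Pieri rules freely.

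Let $Y^{(m)}$ be the set of $m$-tuples of distinct points of $Y$. For a diagram $\nu$ with $m$ boxes, define the right $K\mathcal S_Y$-module
$$M_\nu(Y)=S^\nu\otimes_{K\mathcal S_m}KY^{(m)}.$$
For finite $Z$, Pieri's rule gives
$$M_\nu(Z)\cong\bigoplus\{S^\mu:|\mu|=|Z|,\ \mu^-\subseteq\nu\subseteq\mu\}.\tag{2.1}$$
In particular, $S^\mu$ occurs in $M_{\mu^-}(Z)$.

### 2.3 Partition monoids and the partition category

For sets $Y,Z$, let $\mathcal P(Y,Z)$ be the set of partitions of $Y\sqcup Z'$, where $Z'$ is a copy of $Z$. Points of $Y$ are *upper* and points of $Z'$ are *lower*. To form $\alpha\beta$, identify the lower points of $\alpha$ with the upper points of $\beta$, take connected components, and delete the middle points. The partition monoid is $\mathcal P_X=\mathcal P(X,X)$.

A block containing both upper and lower points is a *transversal*, and the *rank* is the number of transversals. We write $\overline\alpha$ and $\underline\alpha$ for the partitions induced on the upper and lower points. A partition is *discrete* if all its blocks are singletons.

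Let $\mathcal C$ be the linear category whose objects are the sets of size at most $|X|$, with $\mathcal C(Y,Z)=K\mathcal P(Y,Z)$. We also allow formal images of idempotents as objects. Every object is a retract of $X$, so $I\mapsto I(X,X)$ identifies the ideals of $\mathcal C$ with those of $K\mathcal P_X$.

Placing partitions side by side gives a tensor product $\otimes$, and exchanging upper and lower points gives an involution $*$. The following operations on upper points are left multiplications, and their duals are right multiplications:

- relabelling, adding singletons, and restricting to a subset;
- joining with a partition $\gamma$ of $Y$, by means of $[\gamma]=\{A\cup A':A\in\gamma\}$;
- *contracting* by $\gamma$, that is, joining with $\gamma$ and keeping one point from each of its blocks.

Put $\top=|X|^+$ and $\Xi=\{1\}\cup[\aleph_0,\top]$. Successors are taken in $\Xi$, so that $1^+=\aleph_0$. For $\zeta\in\Xi$, write $\alpha\approx_\zeta\beta$ if fewer than $\zeta$ blocks belong to just one of $\alpha,\beta$. This is an equivalence compatible with multiplication, and it implies $\overline\alpha\approx_\zeta\overline\beta$ and $\underline\alpha\approx_\zeta\underline\beta$; see [11, Section 4].

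Let $\mathcal N_\zeta$ be the ideal spanned by the differences $\alpha-\beta$ with $\alpha\approx_\zeta\beta$. Let $\mathcal R_\kappa$ be the ideal spanned by the partitions of rank less than $\kappa$.

A morphism lies in $\mathcal N_\zeta$ precisely when its coefficients sum to zero on each $\approx_\zeta$-class. We have $\mathcal N_1=0$, and $\mathcal N_\zeta=\bigcup_{\eta<\zeta}\mathcal N_\eta$ for uncountable limit cardinals $\zeta$. Hence for $a\neq0$ there is a largest $\zeta\in\Xi$ with $a\notin\mathcal N_\zeta$. We call it the *level* of $a$.

A morphism between finite sets, or between their summands, is called *finite*. The finite sets generate Deligne's category $\underline{\mathrm{Rep}}(S_1)$, which has the following structure [5, Sections 3, 5 and 6]; see also [4, 17].

**Theorem 2.2.** *Each finite set is a finite direct sum of indecomposable objects $L_\lambda$, indexed by Young diagrams, where $L_\varnothing$ is the empty set. Let $\mathsf f_\lambda$ be the identity of $L_\lambda$. Put $\lambda^0=\varnothing$ and $\lambda^i=(2,1^{i-1})$ for $i\ge1$. For $i\geq0$ there are morphisms $\mathsf x_i:L_{\lambda^i}\to L_{\lambda^{i+1}}$ and $\mathsf y_i:L_{\lambda^{i+1}}\to L_{\lambda^i}$ satisfying*
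$$\mathsf x_0\mathsf y_0=0,\qquad \mathsf x_i\mathsf x_{i+1}=0,\qquad \mathsf y_{i+1}\mathsf y_i=0,\qquad \mathsf z_i:=\mathsf y_i\mathsf x_i=\mathsf x_{i+1}\mathsf y_{i+1}.$$
*The set $\Omega_0$ of all $\mathsf f_\lambda,\mathsf x_i,\mathsf y_i,\mathsf z_i$ is a basis for the morphisms between the $L_\lambda$.*

# Part I. Classification of ideals

## 3 The classification theorems

### 3.1 Statement for $\mathcal S_X$

A *symbol* is a pair $(\lambda;\mathbf k)$, where $\lambda$ is a Young diagram and $\mathbf k=(\kappa_1,\dots,\kappa_n)$ is an unordered finite list of cardinals from $[\aleph_0,|X|]$. Either may be empty. We write $\kappa^{[N]}$ for $N$ copies of $\kappa$.

For $b\in K\mathcal S_Z$ with $|Z|<|X|$, let $J(b;\mathbf k)$ be the ideal of $K\mathcal S_X$ generated by all products
$$b(1-g_1)\cdots(1-g_n),\tag{3.1}$$
where $Z,\operatorname{supp}g_1,\dots,\operatorname{supp}g_n$ are pairwise disjoint and $|\operatorname{supp}g_i|\le\kappa_i$. Put $J(\lambda;\mathbf k)=J(e^Z_\lambda;\mathbf k)$.

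A set $\Phi$ of symbols is *closed* if it obeys the following rules.

- **(S1)** $(\lambda;\mathbf k)\in\Phi$ if and only if $(\mu;\mathbf k)\in\Phi$ for every $\mu$ obtained by adding one box to $\lambda$.
- **(S2)** A symbol in $\Phi$ stays in $\Phi$ when a cardinal is appended to its list, or an entry is replaced by a smaller infinite cardinal.
- **(S3)** If $(\lambda;\mathbf k,\kappa)\in\Phi$, then $(\mu;\mathbf k)\in\Phi$ for every $\mu$ obtained by adding two boxes to $\lambda$ in different rows.

**Theorem 3.1.** *The map*
$$\Phi\mapsto I_\Phi=\sum_{(\lambda;\mathbf k)\in\Phi}J(\lambda;\mathbf k)$$
*is an isomorphism from the lattice of closed sets of symbols onto the lattice of ideals of $K\mathcal S_X$. Its inverse is $I\mapsto\Phi(I)=\{(\lambda;\mathbf k):J(\lambda;\mathbf k)\subseteq I\}$.*

The known ideals appear as follows. The ideal $J(\varnothing;\kappa)$ is the kernel of $K\mathcal S_X\to K[\mathcal S_X/\mathcal S_X^{<\kappa^+}]$. The diagrams $(1,1)$ and $(2,1)$, with empty lists, correspond in the same way to the finitary symmetric and alternating groups. Diagrams alone, subject to (S1), give the classification of Formanek and Lawrence.

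### 3.2 Statement for $\mathcal P_X$

Let $1_Y$ and $o_Y$ be the identity and discrete partitions in $\mathcal P(Y,Y)$, and put $d_Y=1_Y-o_Y$. We regard a cardinal as a set of that size.

For $\zeta\in\Xi\setminus\{\top\}$, let $m_\zeta\in\mathcal C(\zeta\sqcup\zeta,\varnothing)$ be $d_\zeta$ with all its points moved to the upper row. Thus $m_\zeta$ is a perfect matching minus the discrete partition. Put $m_\top=1_\varnothing$. Define
$$\mathsf r_{\zeta_1,\zeta_2}=m_{\zeta_1}m_{\zeta_2}^*\quad(\zeta_1,\zeta_2\in\Xi),\qquad \mathsf q_{\kappa,\xi}=1_\kappa\otimes d_\xi\quad(\kappa\in[\aleph_0,|X|],\ \xi\in\Xi,\ \xi\le\kappa).$$

Let $\Omega$ consist of these elements and those of $\Omega_0$, with the identifications
$$\mathsf f_\varnothing=\mathsf r_{\top,\top},\qquad \mathsf x_0=\mathsf r_{\top,1},\qquad \mathsf y_0=\mathsf r_{1,\top},\qquad \mathsf z_0=\mathsf r_{1,1}.$$
Lemma 4.7 shows that identified elements generate the same ideal. Give $\Omega$ the partial order generated by the following relations.

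- **(P1)** The $\mathsf r$'s are ordered componentwise, and so are the $\mathsf q$'s.
- **(P2)** $\mathsf x_i,\mathsf y_i<\mathsf f_{\lambda^i},\mathsf f_{\lambda^{i+1}}$, and $\mathsf z_i<\mathsf x_i,\mathsf y_i,\mathsf x_{i+1},\mathsf y_{i+1}$.
- **(P3)** $\mathsf r_{\xi,\top},\mathsf r_{\top,\xi}<\mathsf q_{\kappa,\xi}$, and $\mathsf f_\lambda<\mathsf q_{\aleph_0,1}$ for $\lambda\ne\varnothing$.

**Theorem 3.2.** *The map $D\mapsto\langle D\rangle$ is an isomorphism from the lattice of down-sets of $\Omega$ onto the lattice of ideals of $K\mathcal P_X$.*

### 3.3 Strategy of proof

Call an ideal *standard* if it is a sum of ideals $J(\lambda;\mathbf k)$, or is generated by elements of $\Omega$, as appropriate. Each proof has two stages.

**Stage 1.** Show that the standard ideals correspond bijectively to the stated parameters (Section 4).

**Stage 2.** Show that every principal ideal, and hence every ideal, is standard (Sections 5 and 6).

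For $\mathcal S_X$, we first use prime ideals to find standard ideals inside $\langle a\rangle$. We then express $a$ in terms of them by spreading each permutation into commuting cycles. For $\mathcal P_X$, we treat rank zero first, and reduce the other ranks to it and to Theorem 2.2.

## 4 First stage of the proof: the stated ideals are distinct

### 4.1 Closed sets of symbols

**Lemma 4.1.** *The ideal $J(b;\mathbf k)$ is generated by any one product (3.1) with $|\operatorname{supp}g_i|=\kappa_i$ for all $i$. In particular, $J(\lambda;\mathbf k)$ is generated by an idempotent. If $Z$ is finite and $b\in K\mathcal S_Z$, then*
$$J(b;\mathbf k)=\sum\{J(\mu;\mathbf k):|\mu|=|Z|,\ S^\mu b\ne0\}.\tag{4.1}$$

**Proof.** Let $I$ be generated by such a product, and put $Y_i=\operatorname{supp}g_i$. Since $g_i$ normally generates $\mathcal S_{Y_i}$, the ideal $I$ contains $b\prod(1-h_i)$ for all $h_i\in\mathcal S_{Y_i}$.

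Consider any generator $b\prod(1-g_i')$ of $J(b;\mathbf k)$. If $|X|$ points lie outside $Z$ and all the supports, it is conjugate to one of the products just found, by a permutation fixing $Z$ pointwise. Otherwise some $Y=\operatorname{supp}g_i'$ has size $|X|$. The elements $h\in\mathcal S_Y$ that fix $|X|$ points of $Y$ generate $\mathcal S_Y$. Hence $1-g_i'\in\sum_h(1-h)K\mathcal S_Y$, which reduces us to the first case.

Taking the $g_i$ to be involutions gives the idempotent $2^{-n}e_\lambda^Z\prod(1-g_i)$. Equation (4.1) holds because $K\mathcal S_Z$ is semisimple. ∎

**Lemma 4.2.** *For every ideal $I$, the set $\Phi(I)$ is closed.*

**Proof.** Rule (S2) is immediate. For (S1), apply (4.1) to $e_\lambda^Z$, regarded as an element of $K\mathcal S_{Z\cup\{x\}}$. For (S3), apply (4.1) and Pieri's rule to $e_\lambda^Z(1-t)$, where $t$ is a transposition disjoint from $Z$. ∎

An *infinite diagram* is the union of an infinite strictly increasing sequence of Young diagrams.

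**Lemma 4.3.** *Let $\Phi$ be closed and $(\lambda;\mathbf k)\notin\Phi$. There is an infinite diagram $\Lambda\supseteq\lambda$ such that $(\mu;\mathbf k)\notin\Phi$ for all finite $\mu\subseteq\Lambda$. If $\Lambda^-$ is infinite, then $(\mu;\mathbf k')\notin\Phi$ for all finite $\mu\subseteq\Lambda$ and all $\mathbf k'$.*

**Proof.** The first assertion follows from (S1). Suppose $\Lambda^-$ is infinite, and $(\mu;\mathbf k')\in\Phi$ with $\mu\subseteq\Lambda$. Exhaust $\Lambda$ by adding boxes to $\mu$ one at a time. Infinitely often, two consecutive boxes lie in different rows. So (S1) and (S3) let us delete all the entries of $\mathbf k'$ while the diagram stays inside $\Lambda$. Appending $\mathbf k$ by (S2) gives a contradiction. ∎

### 4.2 Test modules

For each $\kappa\in[\aleph_0,|X|]$, fix an ultrafilter on $\kappa$ whose members all have size $\kappa$. Let $\mathcal G_\kappa$ be the set of injections $\kappa\to X$, modulo agreement on a member of the ultrafilter. The group $\mathcal S_X$ acts on $\mathcal G_\kappa$, and its finitary elements act trivially. Define
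$$V(\nu;\mathbf k)=M_\nu(X)\otimes K\mathcal G_{\kappa_1}\otimes\cdots\otimes K\mathcal G_{\kappa_n}.$$

Given $a\in K\mathcal S_X$, say that two points have the same *type* if the same pairs of terms of $a$ agree at them. There are finitely many type classes. For $T\subseteq X$, a *$T$-class* is an equivalence class of terms under agreement on $T$.

**Lemma 4.4.** *We have $V(\nu;\mathbf k)a\ne0$ if and only if there are type classes $T_1,\dots,T_n$, not necessarily distinct, with $|T_i|\ge\kappa_i$, and a $(T_1\cup\dots\cup T_n)$-class $C$ with $M_\nu(X)a_C\neq0$.*

**Proof.** Each $u_i\in\mathcal G_{\kappa_i}$ takes almost all its values in a unique type class $T_i$. The classes that occur are those of size at least $\kappa_i$. Two terms agree at $u_i$ exactly when they agree on $T_i$. Choosing $g_C\in C$, we have
$$(v\otimes u_1\otimes\dots\otimes u_n)a=\sum_C va_C\otimes u_1g_C\otimes\dots\otimes u_ng_C.$$
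Different classes $C$ give different tuples $(u_ig_C)_i$, and the result follows. ∎

**Proposition 4.5.** *If $\Phi$ is closed, then $\Phi(I_\Phi)=\Phi$.*

**Proof.** Let $(\lambda;\mathbf k)\notin\Phi$, and take $\Lambda$ from Lemma 4.3. Let $w=e_\lambda^Z\prod(1-g_i)$, where $|\operatorname{supp}g_i|=\kappa_i$. We must show that $w\notin I_\Phi$.

*Case 1.* Suppose $\Lambda^-$ is infinite. Let $Q$ be the ideal of $K\mathcal S_X^{<\aleph_0}$ generated by all $e_\mu^Y$ with $\mu\not\subseteq\Lambda$. If $e_\lambda^Z$ belonged to $Q$, this would be witnessed in the algebra of a finite symmetric group. Evaluating on a simple module whose diagram lies between $\lambda$ and $\Lambda$ rules this out.

Now $Q\cdot K\mathcal S_X$ is an ideal, and it contains $I_\Phi$ by Lemma 4.3. The finitary part of each of its elements lies in $Q$. The finitary part of $w$ is $e^Z_\lambda$, so $w\notin I_\Phi$.

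*Case 2.* Suppose $\nu=\Lambda^-$ is finite, and put $V=V(\nu;\mathbf k)$. Then $Vw\ne0$ by Lemma 4.4 and (2.1), since $\lambda^-\subseteq\nu$. We claim that $VI_\Phi=0$.

Suppose that a generator $e_\mu^Y\prod_j(1-h_j)$ of $J(\mu;\mathbf k')$ does not kill $v\otimes\mathbf x\otimes u_1\otimes\dots\otimes u_n$, where $v\in S^\nu$ and $\mathbf x$ is a tuple. Each $h_j$ must move an entry of $\mathbf x$ or some $u_i$. If it moves $u_i$, then $\kappa_j'\ge\kappa_i$, and no other $h_{j'}$ moves $u_i$.

Let $r$ be the number of $h_j$ that move no $u_i$. At most $|\nu|-r$ entries of $\mathbf x$ lie in $Y$. The $K\mathcal S_Y$-module generated by $S^\nu\otimes\mathbf x$ is therefore a sum of modules $M_{\nu'}(Y)$ with $\nu'\subseteq\nu$ and $|\nu'|\le|\nu|-r$. It is not killed by $e_\mu^Y$. So (2.1) gives $\mu^-\subseteq\nu$ and $|\mu^-|\le|\nu|-r$.

Suppose now that $(\mu;\mathbf k')\in\Phi$. Lengthen the first row using (S1). Delete the $r$ corresponding entries of $\mathbf k'$ using (S3), each time adding one box in the first row and one further box of $\nu$. Then turn the remaining list into $\mathbf k$ using (S2). The result is a symbol $(\mu';\mathbf k)\in\Phi$ with $\mu'\subseteq\Lambda$, a contradiction. ∎

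### 4.3 The poset $\Omega$

We note for repeated use that $b\in\langle a\rangle$ implies $b\otimes c\in\langle a\otimes c\rangle$. Also, for a finite ordered set $B$,
$$d_B=\sum_{p\in B}o_{\{x<p\}}\otimes d_{\{p\}}\otimes1_{\{x>p\}}.\tag{4.2}$$

**Lemma 4.6.** *Let $\zeta\in\Xi$ and $\kappa\in[\aleph_0,|X|]$, with $\zeta\le\kappa$.*

*(i) For $r\ge0$, we have $d_\zeta\in\langle d_\zeta^{\otimes(r+1)}\rangle$, and $m_\zeta$ is a left multiple of $m_\zeta^{\otimes r}$.*

*(ii) Every element of $\mathcal N_{\zeta^+}(Y,\varnothing)$ is a left multiple of $m_\zeta$.*

*(iii) If $\alpha\approx_{\zeta^+}\beta$ and both have rank at most $\kappa$, then $\alpha-\beta\in\langle\mathsf q_{\kappa,\zeta}\rangle$.*

*(iv) We have $\mathsf q_{\kappa,\zeta}\in\langle d_\kappa\otimes d_\zeta\rangle$.*

**Proof.** (i) Contracting corresponding points in two copies sends $\alpha\otimes\beta$ to the join $\alpha\vee\beta$. It therefore sends $d_\zeta\otimes d_\zeta$ to $-d_\zeta$, and $m_\zeta\otimes m_\zeta$ to $-m_\zeta$.

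(ii) It suffices to consider $\beta-\alpha$ with $\alpha\approx_{\zeta^+}\beta$. Passing through $\alpha\vee\beta$, and through finitely many intermediate partitions if $\zeta=1$, we may assume that $\beta$ arises from $\alpha$ by joining $\zeta$ pairs of points, with repetitions allowed. Attach the $i$th pair of a new lower row to the blocks of $\alpha$ containing the $i$th of these pairs. The resulting partition $\theta$ satisfies $\theta m_\zeta=\beta-\alpha$.

(iii) Let $T$ be the set of common transversals. Consider the intersections of a block of $\alpha\setminus\beta$ with a block of $\beta\setminus\alpha$. Let $B_1$ and $B_2$ be the sets of their non-empty upper and lower parts. Then $|B_i|<\zeta^+$, and
$$\alpha-\beta=u(1_T\otimes w)v,$$
where $u,v$ are partitions and $w\in\mathcal C(B_1,B_2)$ has augmentation zero. Since $o_{B_1}wo_{B_2}=0$, we have $w=d_{B_1}w+o_{B_1}wd_{B_2}$. Finally $1_T\otimes d_{B_i}\in\langle\mathsf q_{\kappa,\zeta}\rangle$, by restriction if $\zeta$ is infinite and by (4.2) if $\zeta=1$.

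(iv) We have $\mathsf q_{\kappa,\zeta}=d_\kappa\otimes d_\zeta+o_\kappa\otimes d_\zeta$, and $d_\zeta\in\langle d_\kappa\otimes d_\zeta\rangle$ by (i). ∎

**Lemma 4.7.** *Elements identified in $\Omega$ generate the same ideal. If $p\le p'$ in $\Omega$, then $p\in\langle p'\rangle$.*

**Proof.** Decompose the source of $m_1$ as in Theorem 2.2. Since $m_1\ne0$ has augmentation zero, its components are scalar multiples of $\mathsf y_0$, not all zero. So $m_1$ and $\mathsf y_0$ are left multiples of each other. This and its dual give the first assertion.

For $\lambda\ne\varnothing$, the idempotent $\mathsf f_\lambda$ has augmentation zero, since $1_\varnothing$ does not factor through $L_\lambda$. Now (P1) and (P3) follow from Lemma 4.6(ii) and (iii), and (P2) from Theorem 2.2. ∎

**Proposition 4.8.** *For $p\in\Omega$, let $H_p$ be generated by all $p'\not\ge p$. Then $p\notin H_p$. Consequently $\langle D\rangle\cap\Omega=D$ for every down-set $D$.*

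**Proof.** By Theorem 2.2, a down-set of $\Omega_0$ spans an ideal of the finite category. So the ideal it generates in $\mathcal C$ contains no further element of $\Omega_0$.

*Case 1.* Let $p=\mathsf q_{\kappa,\xi}$. Then $H_p\subseteq\mathcal R_\kappa+\mathcal N_\xi$. Summing coefficients over the $\approx_\xi$-class of $1_\kappa\otimes1_\xi$ kills this ideal, and sends $p$ to $1$.

*Case 2.* Let $p=\mathsf r_{\zeta_1,\zeta_2}$ with both indices infinite. Each $p'\not\geq p$ either lies in $\mathcal N_{\min(\zeta_1,\zeta_2)}$, or is $\mathsf r_{\eta_1,\eta_2}$ with $\eta_i<\zeta_i$ for some $i$. Sum the coefficients of those $\alpha$ for which $\overline\alpha$ is $\approx_{\zeta_1}$-equivalent, and $\underline\alpha$ is $\approx_{\zeta_2}$-equivalent, to a discrete partition. This functional kills $H_p$ and sends $p$ to $\pm1$.

In the remaining cases every $\mathsf q$ lies above $p$.

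*Case 3.* Let $p\in\Omega_0\setminus\{\mathsf f_\varnothing,\mathsf x_0,\mathsf y_0\}$. If $p=\mathsf z_0$, then every $\mathsf r$ lies above $p$. Otherwise every $\mathsf r$ lies below $\mathsf f_\varnothing$, and $\mathsf f_\varnothing\not\ge p$. In both cases $H_p$ is generated by a down-set of $\Omega_0$ that omits $p$.

*Case 4.* Up to duality, it remains to take $p=\mathsf r_{1,\zeta}$ with $\zeta$ infinite. Here $H_p=H+H'$. The ideal $H$ is generated by a down-set of $\Omega_0$ that omits $\mathsf y_0$, and $H'$ is generated by the $\mathsf r_{\eta_1,\eta_2}$ with $\eta_2<\zeta$.

For finite $B$, define $\Pi:\mathcal C(B,Y)\to\mathcal C(B,\varnothing)$ by sending $\alpha$ to $\overline\alpha$ if $\underline\alpha$ is $\approx_\zeta$-equivalent to the discrete partition, and to $0$ otherwise. Left multiplication by a finite partition changes only finitely many blocks of $\underline\alpha$, so it commutes with $\Pi$. Hence $\Pi$ maps $H$ into $H$. It kills $H'$, and it sends $p$ to $\pm m_1\notin H$. ∎

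## 5 Second stage for $\mathcal S_X$: every ideal is standard

### 5.1 The parameter $\xi$

Let $a\in K\mathcal S_X$ and let $\xi$ be infinite. Divide the terms of $a$ into classes $D$ modulo $\mathcal S_X^{<\xi}$, and pick $h_D\in D$. Then
$$a=\sum_Db_Dh_D,\qquad b_D=a_Dh_D^{-1},\qquad|\operatorname{supp}b_D|<\xi.$$
We call the $b_D$ the *$\xi$-components* of $a$. The next lemma uses a commutator argument of a kind familiar from group rings; compare [3].

**Lemma 5.1.** *If $\xi\le|X|$ and $b$ is a $\xi$-component of $a$, then $J(b;\xi^{[N]})\subseteq\langle a\rangle$ for all large $N$.*

**Proof.** After multiplying by a permutation, we have $a=b+\sum_{i=1}^Nc_ih_i$, with $|\operatorname{supp}h_i|\ge\xi$. By Lemma 2.1(ii), there are sets $Y_i\subseteq\operatorname{supp}h_i$ of size $\xi$ such that the sets $Y_i$, $Y_ih_i$ and $\operatorname{supp}b$ are all disjoint.

Let $\tau_i$ have support $Y_i$, and put $\tau_i'=h_i^{-1}\tau_ih_i$. The operators $x\mapsto\tau_ix-x\tau_i'$ commute, and the $i$th kills $h_i$. Their product sends $a$ to $b\prod(\tau_i-\tau_i')$. Thus $b\prod(1-\tau_i^{-1}\tau_i')\in\langle a\rangle$, and Lemma 4.1 applies. ∎

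For a prime ideal $P$, let $\xi(P)$ be the least $\xi\in[\aleph_0,|X|]$ such that $J(\varnothing;\xi^{[N]})\not\subseteq P$ for every $N$. If there is none, put $\xi(P)=|X|^+$.

**Lemma 5.2.** *A prime ideal $P$ contains the $\xi(P)$-components of each of its elements.*

**Proof.** We may assume that $\xi=\xi(P)\le|X|$. Let $b$ be such a component, with support $B$. By Lemma 5.1, $J(b;\xi^{[N]})\subseteq P$ for some $N$. Since $P$ is prime, it suffices to show that $bJ(\varnothing;\xi^{[M]})\subseteq P$ for some $M$. The generators $\prod_{i=1}^M(1-g_i)$ are permuted by conjugation, so it is enough to show that each $b\prod(1-g_i)$ lies in $P$.

If $B$ is finite, take $M=N+|B|$. Then at least $N$ of the supports miss $B$, as required.

If $\kappa=|B|$ is infinite, then $\kappa<\xi$, so $J(\varnothing;\kappa^{[N']})\subseteq P$ for some $N'$. Take $M=N+N'$. Write $g_i=g_i'g_i''$, where $g_i'$ consists of the cycles of $g_i$ that meet $B$. Then $|\operatorname{supp}g_i'|\le\kappa$, and $\operatorname{supp}g_i''$ misses $B$. Expand the product using
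$$1-g_i=(1-g_i')+g_i'(1-g_i'').$$
All the $g_i',g_i''$ commute. Each summand has at least $N'$ factors $1-g_i'$ or at least $N$ factors $1-g_i''$. In either case its product with $b$ lies in $P$. ∎

### 5.2 Prime ideals with uncountable $\xi(P)$

**Lemma 5.3.** *If $M_\nu(X)a\ne0$, then $M_\nu(Z)e_\lambda^Za\ne0$ for some finite $Z\subseteq X$ and some $\lambda$ with $\lambda^-=\nu$.*

**Proof.** Suppose $(v\otimes\mathbf x)a\neq0$, where $\mathbf x=(x_1,\dots,x_m)$. Choose new distinct points $y_1,\dots,y_m$ such that $y_ig\ne x_jh$ for all $i,j$ and all terms $g,h$. Put
$$w=(v\otimes\mathbf x)\prod_i\bigl(1-(x_i\ y_i)\bigr).$$
The part of $wa$ involving only the points $x_jh$ is $(v\otimes\mathbf x)a$, so $wa\ne0$.

Let $Z$ consist of the $x_i$ and $y_i$. The displayed product kills every tuple of length less than $m$, and hence every $S^\mu$ with $|\mu^-|<m$. By (2.1), $w$ lies in the constituent $S^\lambda$ of $M_\nu(Z)$ with $\lambda^-=\nu$. ∎

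**Proposition 5.4.** *Let $P$ be a prime ideal with $\xi(P)>\aleph_0$. If $V(\nu;\mathbf k)P\ne0$, then $J(\mu;\mathbf k)\subseteq P$ for every $\mu$ with $\mu^-=\nu$.*

**Proof.** The closed set $\Phi(P)$ contains some $(\varnothing;\aleph_0^{[N]})$. So every diagram $\Lambda$ supplied for it by Lemma 4.3 has $\Lambda^-$ finite, and therefore has an infinite first row. It follows that
$$\text{whether }J(\mu;\mathbf k')\subseteq P\text{ depends only on }\mu^-\text{ and }\mathbf k'.\tag{5.1}$$

Choose $a=\sum c_gg\in P$ with $V(\nu;\mathbf k)a\ne0$. By Lemma 5.2, we may assume that $|\operatorname{supp}a|\le\kappa$ for some infinite $\kappa<\xi(P)$. Lemmas 4.4 and 5.3 give type classes $T_i$, a class $C$, and an idempotent $e=e_\lambda^Z$ with $\lambda^-=\nu$, such that
$$M_\nu(Z)ea_C\ne0.\tag{5.2}$$
By (5.1) it suffices to prove that $J(\lambda;\mathbf k)\subseteq P$. Suppose this is false.

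Append copies of $\kappa$ to $\mathbf k$ for as long as it remains false. This process stops, because $\kappa<\xi(P)$. For each new entry choose a type class of size $|X|$, and replace $C$ by one of the resulting subclasses for which (5.2) still holds. We now have
$$J(\lambda;\mathbf k)\not\subseteq P,\qquad J(\lambda;\mathbf k,\kappa)\subseteq P.$$

Multiplying $a$ on the right by the inverse of a term, we may assume that $1\in C$. Then the members of $C$ fix every $T_i$ pointwise, and every other term moves all the points of some $T_i$.

Let $Z^+$ be the union of the sets $Zg$ over all terms $g$. Choose sets $Y_i\subseteq T_i$ by Lemma 2.1(ii), with $F$ the set of terms and $B=Z^+$. Put $Y=\bigcup Y_i$ and $u=\prod_{i=1}^n(1-\tau_i)$, where $\tau_i$ is an involution with support $Y_i$. We compute $euau$ modulo $P$.

If $g\notin C$, then $g$ moves every point of some $Y_i$. The support $Y_ig^{-1}$ of $g\tau_ig^{-1}$ then has size at most $\kappa$ and misses $Z\cup Y$. Hence
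$$eug(1-\tau_i)=eu(1-g\tau_ig^{-1})g\in P.$$

If $g\in C$, choose $\hat g\in\mathcal S_{Z^+}$ agreeing with $g$ on $Z$. Then $g\hat g^{-1}$ fixes $Z\cup Y$ pointwise and moves at most $\kappa$ points. So $eu(g-\hat g)\in P$.

Since $u^2=2^nu$, we conclude that $bu\in P$, where
$$b=e\sum_{g\in C}c_g\hat g\in K\mathcal S_{Z^+}.$$
By (5.2), $b$ does not kill some constituent $S^\mu$ of $M_\nu(Z^+)$. We have $\mu^-\subseteq\nu$ by (2.1), and $\lambda\subseteq\mu$ because $b=eb$. Thus $\mu^-=\nu$. Lemma 4.1 gives $J(\mu;\mathbf k)\subseteq P$, contradicting (5.1). ∎

### 5.3 Expansion into commuting cycles

Let $\operatorname{St}(a)$ be the largest standard ideal contained in $\langle a\rangle$. We first show that $\operatorname{St}(a)$ contains a copy of $a$ with extra fixed points.

Put $\widetilde X=X\times\mathbb Z$. We write $x_j=(x,j)$, and use the corresponding notation $Y_j$ and $Y_{\ge j}$ for subsets. A bijection $\widetilde X\to X$ identifies the ideals of $K\mathcal S_{\widetilde X}$ with those of $K\mathcal S_X$, independently of its choice. Let $\tilde a$ be the copy of $a$ in $K\mathcal S_{X_0}\subseteq K\mathcal S_{\widetilde X}$. The construction in the next proof is a form of the Eilenberg swindle.

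**Proposition 5.5.** *For every $a\in K\mathcal S_X$, we have $\tilde a\in\operatorname{St}(a)$.*

**Proof.** Write $a=\sum c_gg\neq0$. Let $Z$ be the union of the finite type classes, and let $T_1,\dots,T_n$ be the infinite ones. Let $W$ be the finite set $\bigcup_gZg$. For each term $g$, define
$$t_g=\prod_{z\in Z}\bigl(z_0\ \ (zg)_1\bigr),\qquad \sigma_{g,i}=\prod_{x\in T_i}\bigl(\cdots\ x_{-1}\ \ x_0\ \ (xg)_1\ \ (xg)_2\ \cdots\bigr).$$
For fixed $g$ all these cycles are disjoint. The permutation $\sigma_{g,i}$ depends only on the restriction of $g$ to $T_i$, and its support has size $|T_i|$. Put
$$\theta_g=t_g\sigma_{g,1}\cdots\sigma_{g,n},\qquad\Theta=\sum c_g\theta_g.$$
For $U\subseteq W$, let $s_U$ be the average of the permutations of $U_1$.

*Step 1: it suffices to show that $s_W\Theta\in\operatorname{St}(a)$.*

The permutation $\theta_g$ maps $X_0$ onto $X_1$ by $g$. It maps $W_{\ge1}$ onto $Z_0\cup W_{\ge2}$ by a bijection $\psi_g$. On all other points it is independent of $g$.

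For $\pi\in\mathcal S_W$, let $\pi_1$ act as $\pi$ on $W_1$, and let $\pi_\infty$ act as $\pi$ on every $W_j$ with $j\ge2$. The finite group $\mathcal S_W\times\mathcal S_W$ acts on $\mathcal S_{\widetilde X}$ by
$$\theta\mapsto\pi_1^{-1}\rho_\infty^{-1}\theta\rho_\infty.$$
On $\theta_g$ this action changes only the part $\psi_g$. All the $\psi_g$ lie in one orbit: to send $\psi_g$ to $\psi_h$, take $\pi=\rho$ with $zg\pi=zh$ for all $z\in Z$.

The average of $\Theta$ under this action lies in $\langle s_W\Theta\rangle$. By the previous paragraph it equals $\tilde aE$, where $E$ is an average of permutations that send each $x_0$ to $x_1$ and agree with each other outside $W_{\geq1}$. Multiplying on the right by the inverse of one of them gives $\tilde aE'\in\langle s_W\Theta\rangle$, where $E'\in K\mathcal S_{W_{\ge1}}$ has augmentation $1$.

Conjugate by permutations fixing $X_0$ pointwise, to obtain copies $E_1,\dots,E_N$ of $E'$ with disjoint countable supports. Each $\tilde aE_i$ lies in $\langle s_W\Theta\rangle$, so
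$$\tilde a\equiv\tilde a(1-E_1)\cdots(1-E_N)\pmod{\langle s_W\Theta\rangle}.$$
The right-hand side lies in $\sum_DJ(b_D;\aleph_0^{[N]})$, where the $b_D$ are the $\aleph_0$-components of $a$. For large $N$ this sum is contained in $\operatorname{St}(a)$, by (4.1) and Lemma 5.1.

*Step 2: expansion of $s_W\Theta$.*

For $\Sigma\subseteq\{1,\dots,n\}$, put $T_\Sigma=\bigcup_{i\in\Sigma}T_i$ and $\mathbf k_\Sigma=(|T_i|)_{i\in\Sigma}$. Writing $\sigma_{g,i}=1+(\sigma_{g,i}-1)$ gives
$$\Theta=\sum_\Sigma\sum_C\Bigl(\sum_{g\in C}c_gt_g\Bigr)\prod_{i\in\Sigma}(\sigma_{C,i}-1).$$
Here $C$ runs over the $T_\Sigma$-classes, and $\sigma_{C,i}$ is the common value of $\sigma_{g,i}$ on $C$.

Fix $\Sigma$ and $C$. The set $U=W\setminus T_\Sigma g$ is the same for all $g\in C$, and contains $Zg$. Put
$$b=s_U\sum_{g\in C}c_gt_g\in K\mathcal S_{Z_0\cup U_1}.$$
For $i\in\Sigma$, the support of $\sigma_{C,i}$ misses $Z_0\cup U_1$. Also $s_W=s_Ws_U$. So the corresponding summand of $s_W\Theta$ lies in $J(b;\mathbf k_\Sigma)$. This ideal is standard, and it remains to show that it is contained in $\langle a\rangle$.

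It is generated by idempotents. An ideal maximal among those that contain $a$ and omit a given idempotent is prime. Hence it suffices to show that $J(b;\mathbf k_\Sigma)\subseteq P$ for each prime ideal $P\ni a$.

*Step 3: comparison with $P$.*

We use the following description:
$$s_Ut_g\text{ is the average of the permutations of }Z_0\cup U_1\text{ that send each }z_0\text{ to }(zg)_1.\tag{5.3}$$

Suppose first that $\xi(P)=\aleph_0$. Terms that are congruent modulo $\mathcal S_X^{<\aleph_0}$ agree outside $Z$. So $C$ is a union of such classes $D$, and $b_D\in K\mathcal S_Z$. By (5.3), the contribution of $D$ to $b$ is $\tilde b_Ds_Ut_{h_D}$. Lemma 5.2 now gives $b\in P$.

Suppose next that $\xi(P)>\aleph_0$. Let $S^\mu b\ne0$, and put $\nu=\mu^-$ and $m=|\nu|$. Then $M_\nu(Z_0\cup U_1)b\ne0$. We claim that $M_\nu(X)a_C\neq0$.

Choose a bijection $\phi$ from $Z_0\cup U_1$ onto a subset $U^+$ of $X$, with $y_1\phi=y$ for $y\in U$. Let $B$ be the finite set $\bigl(\bigcup_{g\in C}U^+g^{-1}\bigr)\setminus Z$. Define a linear map
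$$\iota:K(Z_0\cup U_1)^{(m)}\to KX^{(m)}$$
as follows. Given a tuple with $r$ entries in $U_1$, replace each entry $z_0$ by $z$. Then sum over all ways of replacing the other $r$ entries by distinct points of $B$, and divide by $|U|(|U|-1)\cdots(|U|-r+1)$. Let $\varpi$ be the projection of $KX^{(m)}$ onto the span of the tuples inside $U^+$.

For $g\in C$, the set $Bg\cap U^+=U^+\setminus Zg$ has size $|U|$. So (5.3) gives $s_Ut_g\phi=\iota g\varpi$ on tuples. The maps $\phi,\iota,\varpi$ commute with $\mathcal S_m$ and do not depend on $g$. Hence $b\phi=\iota a_C\varpi$ on $M_\nu(Z_0\cup U_1)$, which proves the claim.

Lemma 4.4 now gives $V(\nu;\mathbf k_\Sigma)a\ne0$, so $J(\mu;\mathbf k_\Sigma)\subseteq P$ by Proposition 5.4. Equation (4.1) completes the proof. ∎

### 5.4 Removing the extra fixed points

**Proposition 5.6.** *Every principal ideal of $K\mathcal S_X$ is standard.*

**Proof.** If $|X|$ points lie outside $\operatorname{supp}a$, then $a$ is conjugate to $\tilde a$, and Proposition 5.5 applies.

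In general, let $b_D$ be the $|X|$-components of $a$, and let $B$ be the union of their supports. By Lemma 5.1, for some $N$ the ideal
$$H=\sum_DJ(b_D;|X|^{[N]})$$
lies in $\langle a\rangle$. By Lemma 4.1, it has generators covered by the first paragraph. So $H\subseteq\operatorname{St}(a)$.

Let $F$ be the set of terms of $a$. Choose sets $Y_1,\dots,Y_N$ of size $|X|$ by Lemma 2.1(ii), so that the sets $Y_i^F=\bigcup_{y\in Y_i}y^F$ are disjoint and miss $B$. Let $u_i:X\to X$ be an injection that is the identity outside $Y_i$ and whose image omits $|X|$ points.

For $\Sigma\subseteq\{1,\dots,N\}$, put $u_\Sigma=\prod_{i\in\Sigma}u_i$. Let $g^\Sigma$ be the permutation that sends $xu_\Sigma$ to $xgu_\Sigma$ and fixes all points outside $Xu_\Sigma$. Put $a^\Sigma=\sum c_gg^\Sigma$. For $\Sigma\ne\varnothing$, the element $a^\Sigma$ is conjugate to $\tilde a$, and so lies in $\operatorname{St}(a)$.

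For $g\in F$, the permutation $g^\Sigma$ agrees with $g^{\{i\}}$ on $Y_i^F$ for each $i\in\Sigma$, and agrees with $g$ elsewhere. Hence $\tau_{g,i}=g^{\{i\}}g^{-1}$ is supported in $Y_i^F$, and
$$g^\Sigma=\Bigl(\prod_{i\in\Sigma}\tau_{g,i}\Bigr)g.$$
Moreover, $\tau_{g,i}$ depends only on the restriction of $g$ to $Y_i^F$, and therefore only on the class $D$ of $g$. Thus
$$\sum_\Sigma(-1)^{|\Sigma|}a^\Sigma=\sum_D\prod_{i=1}^N(1-\tau_{D,i})\,b_Dh_D\in H.$$
It follows that $a=a^\varnothing\in\operatorname{St}(a)$. ∎

Theorem 3.1 follows from Lemma 4.2 and Propositions 4.5 and 5.6.

## 6 Second stage for $\mathcal P_X$: every ideal is standard

### 6.1 Rank zero

We identify $\mathcal P(Y,\varnothing)$ with the set of partitions of $Y$. The case $\zeta=1$ of the next lemma is closely related to the uniqueness of the non-zero proper tensor ideal of $\underline{\mathrm{Rep}}(S_1)$, proved in [6].

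**Lemma 6.1.** *Let $\zeta\in\Xi$, let $F\subseteq\mathcal P(Y,\varnothing)$ be finite, and let $\phi:F\to K$ be constant on $\approx_\zeta$-classes. There is a morphism $t$ with $t\beta=\phi(\beta)m_\zeta$ for all $\beta\in F$.*

**Proof.** For $\zeta=\top$, restrict to the empty set and multiply by a scalar. Assume now that $\zeta<\top$.

The relation $\approx_\zeta$ is compatible with joins. Write $\beta\lesssim_\zeta\alpha$ if $\alpha\vee\beta\approx_\zeta\alpha$; this induces a partial order on the $\approx_\zeta$-classes. By triangularity, it suffices to take $\phi$ to be the indicator function of $\{\beta\in F:\beta\lesssim_\zeta\alpha\}$, for some $\alpha\in F$.

Contract by the join of this set, which is $\approx_\zeta$-equivalent to $\alpha$. The members of the set become discrete. The other members of $F$ become partitions $\beta_1,\dots,\beta_r$ that are not $\approx_\zeta$-equivalent to the discrete partition. We must kill the $\beta_j$ and send the discrete partition to $m_\zeta$.

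If $\zeta$ is infinite, let $\gamma_j$ be the matching supplied for $\beta_j$ by Lemma 2.1(iii). The commuting product $\prod_j([\gamma_j]-1)$ kills every $\beta_j$. After restriction to the matched points, it sends the discrete partition to $m_\zeta^{\otimes r}$. Now apply Lemma 4.6(i).

If $\zeta=1$, add singletons if necessary, and restrict to a finite set $\{1,\dots,k\}$, with $k\ge2$, on which no $\beta_j$ is discrete. Let $[ij]$ denote the operation of joining $i$ and $j$. Then $p_k=\prod_{i<j\le k}(1-[ij])$ kills every non-discrete partition. Let $v_k$ be its value on the discrete one. Since
$$p_k=p_{k-1}\Bigl(1-\sum_{i<k}[ik]\Bigr),$$
deleting the point $k$ sends $v_k$ to $(2-k)v_{k-1}$. For $k\geq3$ this scalar is non-zero, and $v_2=-m_1$. ∎

**Proposition 6.2.** *If $a\in\mathcal R_1$, then $\langle a\rangle$ is standard.*

**Proof.** Let $F$ be the set of partitions $\overline\alpha$, for $\alpha$ a term of $a$. Choose a basis $(v_i)$ of $KF$ such that each subspace $KF\cap\mathcal N_\zeta$ is spanned by part of it. Let $\zeta_i$ be the level of $v_i$.

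The $i$th coordinate functional vanishes on $KF\cap\mathcal N_{\zeta_i}$. So Lemma 6.1 gives $t_i$ with $t_iv_j=\delta_{ij}m_{\zeta_i}$. Also, $v_i$ is a left multiple of $m_{\zeta_i}$, by Lemma 4.6(ii) if $\zeta_i<\top$ and trivially otherwise.

Define $v_j',\zeta_j',t_j'$ in the same way from the partitions $\underline\alpha$, and write $a=\sum c_{ij}v_i(v_j')^*$. Then
$$t_ia(t_j')^*=c_{ij}\mathsf r_{\zeta_i,\zeta_j'}\qquad\text{and}\qquad v_i(v_j')^*\in\langle\mathsf r_{\zeta_i,\zeta_j'}\rangle.$$
So $\langle a\rangle$ is generated by the $\mathsf r_{\zeta_i,\zeta_j'}$ with $c_{ij}\neq0$. ∎

### 6.2 Finite rank

**Proposition 6.3.** *If $a\in\mathcal R_{\aleph_0}$, then $\langle a\rangle$ is standard.*

**Proof.** We first show that $ea\equiv a\pmod{\mathcal R_1}$ for some $e\in\mathcal R_{\aleph_0}$, by induction on the number of terms of $a$.

Divide the terms $\alpha$ according to the $\approx_{\aleph_0}$-class of $\overline\alpha$, and take a class $C$ that is minimal under $\lesssim_{\aleph_0}$. Let $\pi$ be the meet of the $\overline\alpha$ with $\alpha\in C$. Only a finite set $B$ of blocks of $\pi$ fail to be blocks of every $\alpha\in C$. Let $u$ be obtained from $\pi$ by attaching one new lower point to each block in $B$. Every $\alpha\in C$ is a right multiple of $u$.

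Contract by $\pi$. By minimality, each of the $r$ terms outside $C$ then has infinitely many upper points joined to other upper points. Choose one joined pair for each such term, with the pairs disjoint and outside $B$. Apply $[xy]-1$ for each chosen pair $\{x,y\}$, and restrict to $B$ and these pairs. This left multiplication kills the terms outside $C$, and sends $u$ to $1_B\otimes m_1^{\otimes r}$.

By Lemma 4.6(i), a further left multiplication gives $1_B\otimes m_1$. For $p\in B$, route the strand at $p$ through the two points of $m_1$; this left multiplication gives $1_{B\setminus\{p\}}\otimes d_{\{p\}}$. By (4.2), there is therefore a morphism $s$ that kills the terms outside $C$ and satisfies $su=d_B$.

Put $e_1=us\in\mathcal R_{\aleph_0}$. Since $uo_B$ has rank zero, $e_1a\equiv a_C\pmod{\mathcal R_1}$. By induction some $e_2$ works for $a-a_C$. Then $e=e_1+e_2-e_2e_1$ works for $a$.

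Dually, $af\equiv a$ for some $f\in\mathcal R_{\aleph_0}$. Then $a-eaf$ lies in $\mathcal R_1\cap\langle a\rangle$, and Proposition 6.2 applies to it. Since $e$ and $f$ are sums of morphisms that factor through finite sets, $eaf$ lies in the ideal generated by the finite morphisms in $\langle a\rangle$. That ideal is standard. Indeed, by Theorem 2.2 each non-zero morphism between indecomposables is an automorphism times an element of $\Omega_0$. ∎

### 6.3 Infinite rank

An infinite identity factor allows us to move points between the two rows, and so to use Lemma 6.1 again. The same mechanism underlies Coulembier's description of tensor ideals [7].

**Lemma 6.4.** *Let $\kappa$ be infinite, and let $\xi\in\Xi$ with $\xi\le\kappa$. Suppose some $\approx_\xi$-class $C$ of terms of $a$ consists of partitions of rank $\kappa$, and $a_C$ has non-zero augmentation. Then $\mathsf q_{\kappa,\xi}\in\langle a\rangle$.*

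**Proof.** *Step 1: choosing strands.* The members of $C$ have $\kappa$ common transversals. Choose one upper and one lower point from each, and label them $t$ and $t'$, for $t\in T$. Whenever we shrink $T$, we keep its size equal to $\kappa$.

Call a term *sparse* if none of its blocks contains two points of $T$ or two points of $T'$. The members of $C$ are sparse. Shrink $T$ so that the number of sparse terms is as large as possible. By Lemma 2.1(i), we may also assume that no sparse term joins $s$ to $t'$ for distinct $s,t\in T$. Shrinking again, we may assume that each sparse term joins $t$ to $t'$ either for all $t\in T$ or for none.

*Step 2: keeping $C$ distinct from the other terms.* Fix $\alpha\in C$ and a term $\beta\notin C$. Let $\mathcal E$ be the set of pairs of distinct blocks of $\alpha$ that meet a common block of $\beta$. Define $\mathcal E'$ with the roles reversed. A block of $\alpha\setminus\beta$ either belongs to a pair in $\mathcal E$, or is a union of at least two blocks of $\beta$. Hence
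$$|\alpha\mathbin\triangle\beta|\le3|\mathcal E|+3|\mathcal E'|.$$

By symmetry, suppose $|\mathcal E|\ge\xi$. For $\xi$ members of $\mathcal E$, choose a point from each of the two blocks so that the two points are joined in $\beta$. Call these pairs the *witnesses* for $\beta$. On any set containing $\xi$ of these witnesses, the restrictions of $\alpha$ and $\beta$ are not $\approx_\xi$-equivalent.

Let $f$ be the number of terms of $a$. For each witness, there are at most $4f$ elements $t\in T$ such that $t$ or $t'$ shares a block of a sparse term with a point of the witness. Split $T$ into $4f^2+1$ parts of size $\kappa$. For each $\beta$, keep $\xi$ witnesses that involve the same parts in this way. Some part is then involved with no remaining witness, and we replace $T$ by that part.

Let $U$ be the union of the remaining witnesses, and restrict $a$ to $T\cup T'\cup U$. Each sparse term $\beta$ becomes $1_T\otimes\beta_U$ or $o_T\otimes\beta_U$, where $\beta_U$ is its restriction to $U$. The members of $C$ are of the first kind. Put $b=\sum c_\beta\beta_U$, summed over the sparse terms of the first kind. The coefficients of $b$ have non-zero sum on the $\approx_\xi$-class of $\alpha_U$.

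*Step 3: removing the other terms.* Let $\beta_1,\dots,\beta_r$ be the non-sparse terms, and split $T$ into sets $T_0,\dots,T_r$ of size $\kappa$. By the maximality in Step 1, $T_j$ contains $\kappa$ disjoint pairs that $\beta_j$ joins in the upper or the lower row. Keep $\kappa$ of them that are joined in the same row. Let $\gamma_j$ be the matching they form, and restrict $T_j$ to their union.

Multiply by $1-[\gamma_j]$ on the left or right accordingly, for each $j$. Multiply also by $d_{T_0}$ on the strands in $T_0$. These operations commute. They kill the $\beta_j$ and the sparse terms of the second kind, leaving
$$d_{T_0}\otimes\bigotimes_{j=1}^r(1_{T_j}-[\gamma_j])\otimes b\in\langle a\rangle.$$
From each pair $\{s,t\}$ of $\gamma_j$, keep only the points $s$ and $t'$. This turns $1_{T_j}-[\gamma_j]$ into $-d_\kappa$. Lemma 4.6(i) now gives $d_\kappa\otimes b\in\langle a\rangle$.

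*Step 4: moving points between rows.* Consider the ideal $I=\{c:d_\kappa\otimes c\in\langle a\rangle\}$. If $|B|\le\kappa$, then
$$d_\kappa\otimes1_B=d_{\kappa\sqcup B}(d_\kappa\otimes1_B)\in\langle d_\kappa\rangle.$$
So $I$ is closed under tensoring with $1_B$. Composing with a perfect matching on $B\sqcup B$, we see that $I$ is closed under moving at most $\kappa$ points from one row to the other.

Move all the points of $b$ to the upper row. Lemma 6.1 gives $m_\xi\in I$, and moving half of its points down gives $d_\xi\in I$. Now apply Lemma 4.6(iv). ∎

**Proposition 6.5.** *Every principal ideal of $\mathcal C$ is standard.*

**Proof.** We use induction on the largest rank $\kappa$ of a term of $a$. By Proposition 6.3, we may assume that $\kappa$ is infinite. Let $a'$ be the part of $a$ of rank $\kappa$, and let $\xi$ be the smaller of $\kappa$ and the level of $a'$. Any term of $a$ that is $\approx_\xi$-equivalent to a term of $a'$ also has rank $\kappa$. So Lemma 6.4 gives $\mathsf q_{\kappa,\xi}\in\langle a\rangle$.

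If $\xi<\kappa$, then $a'\in\mathcal N_{\xi^+}$, and $a'\in\langle\mathsf q_{\kappa,\xi}\rangle$ by Lemma 4.6(iii). If $\xi=\kappa$, the same lemma shows that each term of $a'$ is congruent modulo $\langle\mathsf q_{\kappa,\kappa}\rangle$ to the partition obtained by cutting all its transversals.

In both cases $\langle a\rangle=\langle\mathsf q_{\kappa,\xi}\rangle+\langle a''\rangle$, where the terms of $a''$ have rank less than $\kappa$. ∎

Theorem 3.2 follows from Lemma 4.7 and Propositions 4.8 and 6.5.

# Part II. The lattices of ideals

## 7 Properties of the lattices

### 7.1 The symmetric group

**Theorem 7.1.**

*(i) Every ideal of $K\mathcal S_X$ is generated by idempotents. Hence $IJ=I\cap J$ for all ideals $I,J$, the ideal lattice is distributive, and every quotient algebra has zero Jacobson radical.*

*(ii) The ideals of $K\mathcal S_X$ satisfy the ascending chain condition if and only if $|X|<\aleph_\omega$.*

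*(iii) There are exactly two maximal ideals: the augmentation ideal, and $\langle1+t\rangle$ for a transposition $t$.*

**Proof.** (i) The first assertion follows from Theorem 3.1 and Lemma 4.1. An idempotent in $I\cap J$ lies in $IJ$, products of ideals distribute over sums, and a Jacobson radical contains no non-zero idempotent.

(ii) If $|X|<\aleph_\omega$, only finitely many cardinals occur in symbols. By Higman's lemma [15], the symbols are then well quasi-ordered by inclusion of diagrams together with inclusion of lists. Closed sets are up-sets for this order, so they satisfy the ascending chain condition. If $|X|\ge\aleph_\omega$, the ideals $J(\varnothing;\aleph_n)$ increase strictly with $n$.

(iii) Let $I$ be a proper ideal, and apply Lemma 4.3 to $\Phi(I)$ and the empty symbol. If $\Lambda$ has an infinite first row, then every symbol in $\Phi(I)$ has at least two rows or a non-empty list. So $I$ lies in the augmentation ideal.

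Otherwise $\Lambda$ has an infinite first column. Then every diagram occurring in $\Phi(I)$ contains $(2)$, so $I\subseteq\langle1+t\rangle$. This ideal is proper, since the symbols whose diagrams contain $(2)$ form a closed set. It is not contained in the augmentation ideal. ∎

**Theorem 7.2.** *Let $G$ be the simple group $\mathcal S_X/\mathcal S_X^{<|X|}$. The ideals of $KG$ form a strictly descending chain*
$$KG=J_0\supset J_1\supset J_2\supset\cdots\supset J_\infty=0,$$
*where, for finite $n$, the ideal $J_n$ is the image of $J(\varnothing;|X|^{[n]})$.*

**Proof.** The relevant closed sets are those containing every symbol that has at least two rows or an entry less than $|X|$. By (S1), membership of any other symbol depends only on the length of its list. By (S2), such a set is determined by the least length $n\in\{0,1,\dots,\infty\}$ that occurs among these other symbols. Each value of $n$ gives a different closed set. ∎

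### 7.2 The partition monoid

**Theorem 7.3.** *The ideal lattice of $K\mathcal P_X$ is distributive. It has exactly two maximal ideals, namely the augmentation ideal and $\mathcal R_{|X|}+\mathcal N_{|X|}$. It has infinite antichains and infinite descending chains.*

**Proof.** Any lattice of down-sets is distributive. Every element of $\Omega$ lies below one of its two maximal elements, $\mathsf f_\varnothing$ and $\mathsf q_{|X|,|X|}$. Their complements generate the two stated ideals. The $\mathsf f_\lambda$ form an infinite antichain, and the down-sets generated by a decreasing sequence of its subsets give a descending chain. ∎

By contrast, the congruence lattice of $\mathcal P_X$ is well quasi-ordered [11].

## 8 Congruences and other monoids

### 8.1 Congruences

For a congruence $\sigma$ on $\mathcal P_X$, let $K\sigma$ be the ideal spanned by the differences $\alpha-\beta$ with $(\alpha,\beta)\in\sigma$. This ideal determines $\sigma$.

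East and Ruškuc describe the upper part of the congruence lattice by *reversals* [11, Section 7]. These are the order-reversing maps $\Psi:[\eta,|X|]\to\{1\}\cup[\aleph_0,\eta]$, where $\eta\in[\aleph_0,|X|^+]$. Modulo finite rank, the same maps account for all linear relations.

**Theorem 8.1.** *Every ideal of $K\mathcal P_X$ containing $\mathcal R_{\aleph_0}$ has the form $\mathcal R_{\aleph_0}+K\sigma$ for a congruence $\sigma$. These ideals correspond bijectively to reversals.*

**Proof.** By Theorem 3.2, these ideals correspond to the down-sets $D$ in the poset of the $\mathsf q_{\kappa,\xi}$. Each $\mathsf q_{\kappa,\xi}$ is a difference of two partitions, which gives the first assertion.

Given $D$, let $\eta$ be least with $\mathsf q_{\eta,\eta}\notin D$, or put $\eta=|X|^+$ if there is no such cardinal. For $\kappa\in[\eta,|X|]$, let $\Psi(\kappa)$ be the least $\xi$ with $\mathsf q_{\kappa,\xi}\notin D$. Then $\Psi$ is a reversal. The inverse correspondence is
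$$\Psi\mapsto\{\mathsf q_{\kappa,\xi}:\kappa<\eta\ \text{ or }\ \xi<\Psi(\kappa)\}.\qquad∎$$

### 8.2 Other monoids and fields

We have not treated the partial Brauer monoid or the full transformation monoid. The proofs for $\mathcal P_X$ rely on contracting both upper and lower points, and neither monoid allows this. The partial Brauer monoid has the same congruence lattice as $\mathcal P_X$ [11], so it would be interesting to compare their ideal lattices.

Our proofs also need characteristic zero, both for averaging over finite symmetric groups and for Theorem 2.2 and Lemma 6.1. One may ask whether, over an arbitrary field, every ideal of $K\mathcal S_X$ is still a sum of ideals $J(b;\mathbf k)$ with $b$ finitely supported.
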